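# Exact OSV Formula for 4D N=2 Extremal Black Holes on K3 Fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the OSV conjecture on a K3-fibred Calabi–Yau threefold with two Kähler moduli, as the magnetic charge approaches the boundary of the Kähler cone. In the type IIB mirror, only one complex structure modulus becomes large in this limit. We prove an exact all-genus formula for the D4-D2-D0 indices on a fixed fraction of the polar range, without assuming any Bogomolov–Gieseker conjecture. Each factor of the topological string partition function is multiplied by an explicit correction from D4-branes on the fibres. Given the modular formula for these branes, the corrected partition function in fibre classes is a product that converges at arbitrarily weak coupling.

## 1 Introduction

Topological string amplitudes compute F-terms of type II strings on a Calabi–Yau threefold [1], and these terms correct the entropy of extremal black holes [2]. This led Ooguri, Strominger and Vafa (OSV) to conjecture [3]

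$$Z_{BH}=|Z_{top}|^2 .\tag{1}$$

Omidi [4] used mirror symmetry to compare the two sides in type IIB, through one loop and near the large complex structure point. Bobev, Boruch, Iliesiu and Maskalaniec [5] recently obtained (1) to all genera from the action of gravitational saddles. Neither argument counts states.

The microscopic form of (1) is due to Denef and Moore [6]. They used modularity to reduce the indices of D4 charge $P$ to the *polar* ones. They then described a polar state as a D6-brane bound to an anti-D6-brane:

$$\Omega(\gamma)\approx\sum(-1)^{\iota-1}\iota\;\mathrm{DT}(\beta_1,n_1)\,\mathrm{PT}(\beta_2,n_2).\tag{2}$$

Here $\iota$ is the intersection number of the two constituents. The Donaldson–Thomas and stable pair invariants DT and PT are the coefficients of $Z_{top}$. The sum needs a cutoff, because a D6-brane can emit D4-branes before it binds. Denef and Moore called such configurations swing states.

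Toda [7] and Feyzbakhsh [8] proved (2) assuming the Bayer–Macrì–Toda inequality [9]. They take $P$ to be a large multiple of a fixed ample class, and reach a fraction $O(1/|P|)$ of the polar range. Unconditional inequalities of this type now exist [10], again for a fixed polarisation. In this regime all Kähler moduli are large and the swing states lie beyond the cutoff. The boundary of the Kähler cone was left open in [6].

We treat such a boundary. Let $F$ be the fibre of a K3 fibration, let $H$ be ample with $h=H^2F$, and take

$$P=mH+kF,\qquad m\ge1\ \text{fixed},\quad k\to\infty .$$

The fibre keeps a finite size, as it does at weak heterotic coupling. Formula (2) cannot hold here as it stands. Curves in $|jH|$ on a fibre enter it at order $q^{hj(m-j)/2}$, which is unbounded below. Computing indices for divisors that are not supported on fibres is posed as an open problem in [11]. Our results are the following.

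- **Theorem 1.** Formula (2) becomes exact once DT and PT are multiplied by an explicit exponential that resums all swing states made of fibres. There is no cutoff on the degree of curves along the fibre. The result holds for every polarisation, on a fixed fraction of the polar range.
- **Theorem 2.** Assuming the modular formula of [12] for D4-branes on fibres, the corrected $Z_{top}$ in fibre classes is an explicit convergent product. At weak coupling it differs from the truncated topological string by a D4-instanton effect.

We work in type IIA. As in [4], mirror symmetry translates the results to D3-branes and the B-model, and it is used for nothing else.

The D6–anti-D6 mechanism comes from [6, 7]. Wall-crossing of a D6-brane with sheaves on K3 fibres comes from Gholampour, Sheshmani and Toda [13]. In place of the Bayer–Macrì–Toda inequality we combine stability in families [14, 15] with the ample divisor of Bayer and Macrì [16]. Related inequalities on fibred varieties were studied by Y. Liu and by Sun [17].

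Section 2 treats the black hole side and Section 3 the topological string side. Section 4 compares them.

## 2 D4-Brane Indices Near the K3 Boundary

### 2.1 Charges and indices

Let $X$ be a smooth projective Calabi–Yau threefold with $H^1(\mathcal O_X)=0$ and a fibration $\pi:X\to\mathbb P^1$. We assume that:

- the fibres are K3 surfaces with at worst rational double points;
- $H^2(X,\mathbb Z)=\mathbb ZH\oplus\mathbb ZF$, with $H$ ample;
- $H$ generates the Picard group of the geometric generic fibre $S$.

A very general hypersurface of degree $(4,2)$ in $\mathbb P^3\times\mathbb P^1$ is an example.

Write $\mathrm{ch}^B=e^{-B}\mathrm{ch}$, and let $\gamma=(0,P,\mathrm{ch}_2,\mathrm{ch}_3)$. The form $Y\cdot Y'\cdot P$ on $H^2(X,\mathbb R)$ has signature $(1,1)$, because $F^2=0$ and $FHP=mh$. So there is a unique $B=bH+b'F$ with $\mathrm{ch}_2=BP$, and $b=F\,\mathrm{ch}_2/mh$. Put

$$\hat q(\gamma)=\mathrm{ch}_3^B(\gamma)=\mathrm{ch}_3^{bH}(\gamma),\qquad N(\gamma)=\frac{P^3}{24}-\hat q(\gamma).\tag{3}$$

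We call $N$ the *depth*. The polar range is $N<(P^3+c_2P)/24$, and its length is linear in $k$.

Up to scale, a polarisation is $A=H+\lambda F$. A pure two-dimensional sheaf $E$ with $A\,\mathrm{ch}_2^B(E)=0$ is $(B,A)$-semistable if $A\,\mathrm{ch}^B_2(E_1)\le0$ for all subsheaves $E_1$. The index $\Omega(\gamma;A)$ is the Joyce–Song invariant [18] of such sheaves, with $B$ as above. The choice $A\propto P$ is the large volume attractor chamber.

An object is *vertical* if it is supported on finitely many fibres. A vertical sheaf has $\mathrm{ch}=(0,rF,\beta,-n)$, and its slope is $d/rh$ with $d=H\beta$. The slope is $+\infty$ if $r=0$. Let $\mathcal V_b$ be the category of semistable vertical sheaves of slope $b$, and let $J(r,d,n)$ be their Joyce–Song invariants.

We write $\int\delta$ for the Behrend-weighted count of a family $\delta$ of objects. The Hall product $\delta_1*\delta_2$ is the family of extensions with subobject in $\delta_1$. Suppose each $\delta_i$ is a family of simple objects, or a Hall logarithm, of class $\gamma_i$. Then [18, 19]

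$$\int[\delta_1,\delta_2]=(-1)^{\chi-1}\chi\int\delta_1\int\delta_2,\qquad\chi=\chi(\gamma_1,\gamma_2).\tag{4}$$

The Euler pairing of two vertical classes is zero.

### 2.2 A bound on the D0 charge

Give a sheaf the slope of its generic fibre if that fibre is nonzero, and its vertical slope otherwise. For rational $b$, let $\mathcal A_b$ be the tilt of $\mathrm{Coh}(X)$ at slope $b$. Its objects are two-term complexes for which subsheaves of $\mathcal H^{-1}$ have slope $\le b$ and quotients of $\mathcal H^0$ have slope $>b$. Call $E\in\mathcal A_b$ *flat* if it has no nonzero vertical subobject. Write $E_\eta$ for its generic fibre.

For $z=b+i\omega$, with $\omega>0$ and $\omega^2$ rational, set

$$W(E)=-\int_Xe^{-zH}\mathrm{ch}(E),\qquad Z(E_\eta)=-\int_XF\,e^{-zH}\mathrm{ch}(E).$$

We use four facts from [14], extended to singular fibres in [15].

- **(R1)** Every object of $\mathcal A_b$ has a maximal vertical subobject. If $E$ is flat, each subobject of $E_\eta$ extends uniquely to a subobject of $E$ with flat quotient.
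- **(R2)** $Z$ defines a Bridgeland stability condition $\sigma_{b,\omega}$ on every fibre. Suppose $E$ is flat and $E_\eta$ is semistable of phase $\phi$. Then some $E'\subset E$ has all fibres semistable, with $E/E'$ vertical and filtered by semistable objects of phase less than $\phi$.
- **(R3)** The semistable objects of a fixed class on the fibres form a stack of finite type over $\mathbb P^1$.
- **(R4)** Every $V\in\mathcal V_b$ satisfies $\mathrm{ch}_3^{bH}(V)\le0$.

**Lemma 1.** *Let $v$ be a class on $S$ that is primitive or has Mukai square at least $2$. Suppose $\mathrm{Im}\,Z(v)>0$ and $\sigma_{b,\omega}$ lies on no wall for $v$. There is a constant $C$ such that*

$$\mathrm{Im}\big(Z(v)\overline{W(E)}\big)\ge-C\tag{5}$$

*for every flat $E$ whose generic fibre is semistable of class $v$.*

*Proof.* By Riemann–Roch there is a class $w\in K(X)$ such that $\chi(w\otimes E)$ is a fixed positive multiple of the left side of (5). Let $\mathfrak M$ be the stack in (R3). Let $\mathcal L$ be the determinant of the cohomology of $w$ tensored with its universal object.

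Suppose first that all fibres of $E$ are semistable, so that $E$ defines a section of $\mathfrak M\to\mathbb P^1$. The rank of $R\pi_*(w\otimes E)$ is proportional to $\mathrm{Im}|Z(v)|^2=0$. Hence $\chi(w\otimes E)$ is the degree of $\mathcal L$ on this section.

On $S$, the class of $\mathcal L$ is a positive multiple of the Bayer–Macrì divisor. That divisor is ample on the projective moduli space when $v^2\ge2$ [16, Theorem 1.3]. For primitive $v$ with $v^2\le0$, the moduli space is at most a point or a K3 surface of Picard number one, and the positivity lemma of [16] gives ampleness.

So over the generic point of $\mathbb P^1$, some power $\mathcal L^\nu$ is generated by finitely many sections. Since $\mathfrak M$ has finite type, they extend to sections of $\mathcal L^\nu(D)$ for one effective divisor $D$ on $\mathbb P^1$. One of them is nonzero along $E$. Therefore $\nu\,\chi(w\otimes E)\ge-\deg D$.

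For general $E$, apply (R2). Each factor of $E/E'$ has smaller phase than $v$, so it contributes positively to (5). ∎

For rank zero and $b=F\,\mathrm{ch}_2/mh$, the charge $Z(v)$ is imaginary. Then (5) reads

$$\hat q(E)\le\tfrac12\omega^2H^2\mathrm{ch}_1(E)+C.\tag{6}$$

The constant does not depend on $k$. Up to twisting by $\mathcal O(H)$, only finitely many $v$ occur for each $m$.

### 2.3 Walls on the generic fibre

Put $\rho_0=\max\{(m-1)/2,\;m/4\}$. For integers $p_1,p_2\ge0$ define

$$x_{1,2}=\frac m2\pm\frac{p_1-p_2}{mh},\qquad\omega(p_1,p_2)^2=x_i^2-\frac{2p_i}{h}=\frac{m^2}4-\frac{p_1+p_2}h+\frac{(p_1-p_2)^2}{m^2h^2}.\tag{7}$$

Call the pair *admissible* if $x_1,x_2>0$ and $\omega(p_1,p_2)^2>\rho_0^2$. There are finitely many admissible pairs, and $(0,0)$ is one of them.

**Lemma 2.** *Let $v=(0,mH,s)$ on $S$, and let $b=s/mh$.*

*(a) There is no wall with $\omega>m/2$. The semistable objects there are the slope-semistable pure sheaves.*

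*(b) Every wall with $\omega>\rho_0$ lies at $\omega(p_1,p_2)$ for a unique admissible pair with $j=b+x_1\in\mathbb Z$. An object destabilised there has exactly two stable factors,*

$$I_{\xi_1}(j)\quad\text{and}\quad I_{\xi_2}^\vee(j-m)[1],$$

*where $\xi_i$ is a subscheme of length $p_i$. For each such pair, all objects of these two forms are stable near $\omega(p_1,p_2)$, and they are the only semistable objects in their classes.*

*Proof.* We use the standard facts on walls for surfaces [20]. Let $G_i$ be the stable factors of a semistable object. Let $r_i$ be their ranks, and put $y_i=H\,\mathrm{ch}_1^{bH}(G_i)/h>0$. Then $\sum y_i=m$ and $\sum r_i=0$. Since $\mathrm{Re}\,Z(G_i)=0$, the Bogomolov inequality becomes

$$y_i\ge|r_i|\,\omega .$$

If all $r_i$ vanish, the classes are proportional and there is no wall. This is forced when $\omega>m/2$, which proves (a).

If $\omega>\rho_0$, then $\sum|r_i|<4$. So on a wall there is one factor of rank $1$ and one of rank $-1$. A further factor of rank zero would give $m\ge2\omega+1$, which is excluded. The two classes are therefore $e^{jH}(1,0,-p_1)$ and $-e^{(j-m)H}(1,0,-p_2)$, with $y_i^2-2p_i/h=\omega^2$. Solving gives $y_i=x_i$. Since $\omega\le x_i\le m-\omega$, we have $|x_i-m/2|<1/2$. Thus $b$ determines $j$, and $\omega$ then determines the pair.

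To identify the factors, follow the curve $y^2-\omega^2=2p_i/h$, on which $\mathrm{Re}\,Z(G_i)=0$, from the wall to large volume. At the start $y/\omega<3$ and $y-\omega<1$, and neither quantity increases. The same count of ranks shows that no object of this class is strictly semistable along the curve. Walls are nested semicircles that cross this curve. So the starting point lies in the large volume chamber, where the semistable objects are those listed. ∎

### 2.4 The index counts flat sheaves

Fix a rational $\rho>\rho_0$ smaller than every admissible $\omega(p_1,p_2)$.

**Lemma 3.** *There is a constant $C$ with the following property. Let $E$ be $(B',A)$-semistable for some $B'$ and $A$ with $A\,\mathrm{ch}_2^{B'}(E)=0$. If $\mathrm{ch}_1(E)=m'H+k'F$ with $m'<m$, then*

$$\mathrm{ch}_3^{B'}(E)\le\tfrac12\rho^2H^2\mathrm{ch}_1(E)+Cm'.$$

*Proof.* For $m'=0$ this follows from (R4). Otherwise we use induction on $H^2\mathrm{ch}_1(E)$. Both sides are additive, so the claim follows whenever $E$ is strictly semistable.

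Let $B_E$ solve $\mathrm{ch}_2^{B_E}(E)=0$. Move $B'$ along a straight line to $B_E$, and then let $\lambda\to\infty$ in $A=H+\lambda F$. The condition $A\,\mathrm{ch}_2^{B'}(E)=0$ is preserved. The difference $Y=B'-B_E$ is orthogonal to $A$ for a form of signature $(1,1)$, so $Y^2\mathrm{ch}_1(E)\le0$. Since

$$\mathrm{ch}_3^{B'}(E)=\mathrm{ch}_3^{B_E}(E)+\tfrac12Y^2\mathrm{ch}_1(E),$$

the quantity to be bounded does not decrease along the path.

By Grothendieck's boundedness lemma, walls along the path are locally finite. If $E$ becomes strictly semistable, induction applies. Otherwise $E$ is stable for all large $\lambda$. It is then flat, and its generic fibre is slope-semistable. As $\rho>m'/2$, Lemma 2(a) and (6) give the claim. ∎

Call $\gamma$ *extreme* if

$$\hat q(\gamma)>\tfrac12\rho^2H^2P+C_0,\tag{8}$$

where $C_0$ exceeds both the constant in (6) at $\omega=\rho$ and $m$ times the constant in Lemma 3. Let $\delta_\omega(\gamma)$ be the family of flat objects of class $\gamma$ with $\sigma_{b,\omega}$-semistable generic fibre. For extreme $\gamma$, inequality (6) gives

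$$\delta_\rho(\gamma)=0.\tag{9}$$

For $\omega>\rho$ off the walls, every object of $\delta_\omega(\gamma)$ has geometrically stable generic fibre, and so is simple. Otherwise the stable factors would have rank zero and smaller $m$. By Lemma 2(a) they would remain semistable at $\rho$, contradicting (9).

For $\omega>m/2$ we write $\delta_\infty$. Its objects are the pure sheaves with semistable generic fibre whose vertical subsheaves have slope $\le b$ and whose vertical quotients have slope $>b$.

**Proposition 4.** *If $\gamma$ is extreme, then $\Omega(\gamma;A)=\int\delta_\infty(\gamma)$ for every $A$.*

*Proof.* Let $\mathcal S$ be defined like $\delta_\infty$, but with vertical quotients of slope $b$ allowed. Each $E\in\mathcal S$ is uniquely an extension $E''\to E\to V$ with $E''\in\delta_\infty$ and $V\in\mathcal V_b$. By (R4) the class of $E''$ is again extreme, so $E_\eta$ is stable.

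We claim that $\mathcal S$ is the set of $(B,A)$-semistable sheaves. For a given $E$, the values of $\lambda$ at which it is semistable form a closed interval in the ample range. At an interior endpoint, $E$ would have a semistable subsheaf and quotient that are both non-vertical. Lemma 3 would then contradict (8). So $E$ is semistable for all $A$ or for none.

If $E$ is semistable for all $A$, letting $\lambda\to\infty$ shows that $E\in\mathcal S$. Conversely, let $E\in\mathcal S$. Vertical subsheaves and vertical quotients do not destabilise it. Any other saturated subsheaf $E_1$ has $F\,\mathrm{ch}_2^B(E_1)\le-1/m$, while $H\,\mathrm{ch}_2^B(E_1)$ is bounded above. Thus $E$ is semistable for large $\lambda$, which proves the claim.

By Lemma 3, a decomposition of $\gamma$ into semistable classes has only one non-vertical term. So $\Omega$ is the count of the class $\gamma$ part of

$$\log\big((1+\delta_\infty)*\exp\epsilon\big),$$

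where $\epsilon$ is the Hall logarithm of $\mathcal V_b$. This part equals $\delta_\infty(\gamma)$ plus iterated brackets with $\epsilon$. For $V\in\mathcal V_b$ we have $\chi(\gamma,V)=rF\,\mathrm{ch}_2(\gamma)-md=0$. By (4) the brackets contribute nothing. ∎

## 3 Topological String Partition Function with D4-Brane Corrections

A curve class $\beta$ has base degree $p=F\beta$ and degree $d=H\beta$. Let

$$Z_p^+=\sum_{F\beta=p}\mathrm{DT}(\beta,n)\,q^nQ^{d},\qquad Z_p^-=\sum_{F\beta=p}\mathrm{PT}(\beta,n)\,q^nQ^d .$$

At $q=-e^{-g}$, with $g$ the topological string coupling, these are the base degree $p$ parts of $Z_{top}$ to all genera [21]. They differ by the MacMahon factor $M(-q)^{\chi(X)}$ [22].

For $x>0$ define the corrected partition functions

$$\mathcal Z^\pm_{p,x}=Z_p^\pm\cdot\exp\Big(\sum_{r\ge1}\sum_d\sum_n(-1)^{n+rp}(2r-n-rp)\,J(r,\mp d,n)\,q^{n-rp}Q^d\Big).\tag{10}$$

The sum runs over $d\ge xrh$ for the upper sign and over $d>xrh$ for the lower sign. Each power of $Q$ involves finitely many $r$, and $n$ is bounded below by (R4). Write $\mathrm{DT}^x(\beta,n)$ and $\mathrm{PT}^x(\beta,n)$ for the coefficients of $\mathcal Z^+_{p,x}$ and $\mathcal Z^-_{p,x}$.

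Consider two types of flat objects, with $a\in\mathbb Z$:

- **D6 type:** $b=-x$, generic fibre $I_\xi$, and class $e^{aF}(1,0,-\beta,-n)$.
- **Anti-D6 type:** $b=x$, generic fibre $I_\xi^\vee[1]$, and class $e^{aF}(-1,0,\beta,-n)$.

**Proposition 5.** *For rational $x>0$ these families have finite type and are empty unless $d\ge0$. Their counts are $\mathrm{DT}^x(\beta,n)$ and $\mathrm{PT}^x(\beta,n)$ respectively.*

*Proof.* **Step 1: flatness.** A flat object of D6 type is a sheaf. One of anti-D6 type has torsion-free $\mathcal H^{-1}$. For complexes of these shapes, flatness at $b$ is equivalent to two conditions on vertical sheaves $V$:

$$\mathrm{Hom}(V,E)=0\ \text{ if all slopes of }V\text{ are}>b,\qquad\mathrm{Hom}(E,V)=0\ \text{ if all are}\le b.\tag{11}$$

Let $T$ be the torsion of $E$ in the first case and $\mathcal H^0(E)$ in the second, and write $\mathrm{ch}_1(T)=rF$. The remaining rank one sheaf is a twisted ideal sheaf, which contributes non-negatively to $d$. The slopes of $T$ are controlled by (11). Hence

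$$d(E)\ge|b|\,rh\ge0.\tag{12}$$

Fix an upper bound $D$ for $d$.

**Step 2: $|b|>D/h$.** Here (12) gives $r=0$. A flat object of D6 type is then a twisted ideal sheaf. Conversely, a twisted ideal sheaf is flat. Indeed, a vertical quotient of slope $\le b$ would leave a torsion-free kernel with $d<0$.

A flat object of anti-D6 type has $\dim\mathcal H^0\le1$. It receives no map from a sheaf of dimension at most one, since the image would be a vertical subobject. In particular $\mathcal H^{-1}$ is a line bundle. These are exactly the twisted, shifted duals of stable pairs [7, Section 3]. Conversely, for such a dual, the maximal vertical subobject has dimension at most one by (12) applied to the quotient, so it vanishes.

Thus for large $|b|$ the counts are DT and PT.

**Step 3: changing $b$.** Call $\pm d'/rh$, with $0<d'\le D$ and $r\ge1$, a *candidate* slope. The candidates are finite in number outside any neighbourhood of zero. Take $b'<b$ of the same sign, with no candidate strictly between them. Call $E$ *semiflat* if it satisfies (11), except that maps to $\mathcal V_b$ are allowed.

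Removing the maximal quotient in $\mathcal V_b$ writes a semiflat $E$ uniquely as $E''\to E\to V$, with $E''$ flat at $b$. Every such extension is semiflat.

A semiflat $E$ also lies in $\mathcal A_{b'}$. There (R1) gives $V\to E\to E'$, with $V$ vertical and $E'$ flat at $b'$. The object $V$ is a sheaf with slopes in $(b',b]$. These slopes are candidates, because $d(E')\ge0$. So $V\in\mathcal V_b$.

Conversely, such an extension is semiflat provided $E'$ has no quotient of slope in $(b',b)$. The minimal-slope quotient of $E'$ would have a flat kernel. By (12) its slope would be a candidate, which is impossible.

Writing $\delta^b$ for the flat objects at $b$, we have shown

$$\delta_{\mathcal V_b}*\delta^{b'}=\delta^b*\delta_{\mathcal V_b}.\tag{13}$$

Starting from Step 2, finitely many such moves reach any $x$. By induction the families have finite type, and $n$ is bounded below for each $d$.

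**Step 4: counting.** By (13), $\delta^{b'}=e^{-\mathrm{ad}\,\epsilon}\delta^b$, where $\epsilon=\log\delta_{\mathcal V_b}$. Let $V$ have class $(0,rF,\beta_V,-n_V)$. Since $c_2F=24$, Riemann–Roch gives

$$\chi(E,V)=\pm(2r-n_V-rp),$$

with the upper sign for D6 type. Adding $V$ shifts $a$ by $\pm r$. It changes $d$ by $|H\beta_V|$ and $n$ by $n_V-rp$, and it leaves $p$ unchanged.

So (4) exponentiates. Passing from $b$ to $b'$ multiplies the generating function by

$$\exp\sum_V(-1)^{\chi-1}\chi\,J(V)\,q^{n_V-rp}Q^{|H\beta_V|},\qquad\chi=\chi(E,V).$$

For D6 type we undo these factors for all slopes $\le-x$. For anti-D6 type we apply them for all slopes $>x$. The result is (10). ∎

## 4 OSV Conjecture for N=2 Extremal Black Holes on K3 Fibrations

### 4.1 The exact formula

**Theorem 1.** *Fix $m\ge1$ and*

$$\kappa<\min\Big\{\frac{(2m-1)h}8,\ \frac{3m^2h}{32}\Big\}.$$

*There is a $k_0$ such that the following holds for $P=mH+kF$ with $k\ge k_0$. For every charge $\gamma$ of depth $N(\gamma)\le\kappa k$ and every polarisation $A$,*

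$$\Omega(\gamma;A)=\sum(-1)^{\iota-1}\iota\;\mathrm{DT}^{x_1}(\beta_1,n_1)\;\mathrm{PT}^{x_2}(\beta_2,n_2),\tag{14}$$

$$\iota=\chi(\mathcal O(P))-P(\beta_1+\beta_2)-n_1-n_2 .$$

*The sum runs over $L\in H^2(X,\mathbb Z)$ and $(\beta_i,n_i)$ such that*

$$\gamma=e^L(1,0,-\beta_1,-n_1)+e^{L-P}(-1,0,\beta_2,-n_2)$$

*and the pair $(F\beta_1,F\beta_2)$ is admissible. The $x_i$ are given by (7). Only finitely many terms are nonzero.*

*Proof.* The bound on $\kappa$ equals $\frac h2(\frac{m^2}4-\rho_0^2)$. We have $P^3/24=m^2hk/8+O(1)$ and $H^2P=hk+O(1)$. So if $\rho$ is close to $\rho_0$ and $k$ is large, $\gamma$ is extreme. By Proposition 4 we must count $\delta_\infty(\gamma)$. By (9), this count is the sum of the jumps of $\int\delta_\omega(\gamma)$ at the walls of Lemma 2.

Consider the wall $\omega_0=\omega(p_1,p_2)$. Let $\delta_1$ and $\delta_2$ be the flat objects with generic fibres $I_{\xi_1}(j)$ and $I^\vee_{\xi_2}(j-m)[1]$. The first has the smaller phase above the wall and the larger phase below it.

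A generic fibre that is semistable on the wall, but unstable on a given side, has a unique destabilising subobject on that side. By (R1) this subobject extends uniquely over $X$ with flat quotient. Conversely, an extension of flat objects is flat. Describing $\delta_{\omega_0}$ from the two sides gives

$$\delta_{\omega_0^+}+\delta_2*\delta_1=\delta_{\omega_0^-}+\delta_1*\delta_2 .\tag{15}$$

After twisting by multiples of $H$, the families $\delta_1$ and $\delta_2$ are those of Proposition 5, with $x=x_1$ and $x=x_2$.

We check that (15) has finitely many terms in class $\gamma$. Put $d_i=H\beta_i\ge0$. Apply Lemma 1 to each constituent at some $\omega$ slightly below $\omega_0$. Expanding (5) gives

$$n_i+\Big(x_i-\frac{\omega_0^2-\omega^2}{2x_i}\Big)d_i\ge-C.\tag{16}$$

At $\omega_0$ itself, $\mathrm{Re}\,W(\gamma)$ equals $\sum_i(n_i+x_id_i)$ plus a constant. So this sum is fixed by $\gamma$, and (16) bounds the $d_i$ and $n_i$. The class $L$ is then determined by $\mathrm{ch}_2(\gamma)$.

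Riemann–Roch gives $\chi(\gamma_1,\gamma_2)=\iota$ for the classes $\gamma_1,\gamma_2$ of the two constituents. Applying (4) to (15) and summing over the walls proves (14). ∎

The only cutoff in (14) is on the base degree. The bound $(2m-1)hk/8$ is, to leading order in $k$, the depth $(P^3-(P-H)^3)/24$ at which a non-vertical D4-brane can split off.

### 4.2 The factorised form

For $N\le k/6$ and large $k$, only base degree zero contributes. To see this, apply Lemma 1 to both constituents at their wall. This gives

$$N\ge\frac{hk}2\Big(\frac{m^2}4-\omega(p_1,p_2)^2\Big)-C\ge\frac{(p_1+p_2)k}4-C,$$

where we used $|p_1-p_2|<mh/2$. The bound in Theorem 1 is at least $3/16$, so the theorem applies.

In this range the index therefore vanishes unless some twist of $\gamma$ has $F\,\mathrm{ch}_2=-m^2h/2$. Normalise $\gamma$ in this way. Then $L$ is a multiple of $F$, and

$$N=n_1+n_2+\tfrac m2(d_1+d_2),\qquad\mu:=-H\big(\mathrm{ch}_2+\tfrac12P^2\big)\equiv d_1-d_2\pmod{mh}.$$

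So $\Omega(\gamma;A)$ is the coefficient of $q^Ny^\mu$, with $y^{mh}=1$, in

$$\frac{\partial}{\partial u}\Big[u^{\chi(\mathcal O(P))}\;\mathcal Z^+_{0,m/2}\Big(\frac qu,\frac{y\,q^{m/2}}{u^m}\Big)\;\mathcal Z^-_{0,m/2}\Big(\frac qu,\frac{q^{m/2}}{y\,u^m}\Big)\Big]_{u=-1}.\tag{17}$$

This is (1), with the derivative supplying the measure factor of [6]. The D4 partition function also carries the prefactor $q^{-(P^3+c_2P)/24}$. Put $q=e^{-g}$ in (17), and let $T=gP/2$ be the Kähler class. The prefactor becomes

$$\exp2\Big(\frac{T^3}{6g^2}+\frac{c_2T}{24}\Big),$$

which consists of the tree level and one-loop terms compared in [4]. The series (17) supplies the instantons in fibre classes at all genera, together with their D4-brane corrections.

As a check, take the $(4,2)$ hypersurface with $m=1$, so that $xh=2$. A divisor $\Sigma\in|P|$ that contains a conic $C$ of a fibre also contains the residual conic $C'$, and $\mathcal O_\Sigma(-C)\cong\mathcal O_\Sigma(C'-F)$. The uncorrected sum (2) counts this sheaf twice, once from each factor. In (10) the term $r=1$, $d=2$ is removed from exactly one factor.

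### 4.3 Convergence at weak coupling

We now assume the formula

$$J(r,d,n)=\sum_{\ell|(r,d,n)}\frac1{\ell^2}\,c\Big(\frac\Delta{\ell^2},\frac d\ell\Big),\qquad\Delta=\frac{d^2}{2h}-r(r-n),\quad r\ge0.\tag{18}$$

The $c(\Delta,d)=c(\Delta,-d)$ are the coefficients of the vector-valued modular form of weight $-3/2$ built from the Noether–Lefschetz numbers of $\pi$. They vanish for $\Delta<-1$ and satisfy $|c|\le Ce^{4\pi\sqrt{\Delta+1}}$.

For $r=0$, (18) is the multiple cover formula in terms of genus zero Gopakumar–Vafa invariants. For nodal fibrations it is derived for $r\ge1$ by physical arguments in [12], and proved for $r=1$ in [23]. Nothing above depends on it.

**Theorem 2.** *Assume (18). Then*

$$\mathcal Z^-_{0,x}=\prod_{d>0}\prod_{n}\big(1-(-q)^nQ^d\big)^{a(d,n)},\qquad a(d,n)=\sum_{r\ge d/xh}(2r-n)\,c(\Delta,d).\tag{19}$$

*The function $\mathcal Z^+_{0,x}$ is $M(-q)^{\chi(X)}$ times the same product with $r>d/xh$.*

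*Let $|q|=e^{-g}$ and $|Q|=e^{-t}$ with $t=gx$, as in (17). If $t^2>8\pi^2/h$, both products converge absolutely for every $g>0$. Their factors with $d<xh$ are those of $Z_0^-$. For any $\varepsilon>0$, as $g\to0$ at fixed $t$, the other factors multiply to*

$$1+O\big(e^{-(\mathcal I-\varepsilon)/g}\big),\qquad\mathcal I=\tfrac12ht^2-4\pi^2 .$$

*Proof.* The right side of (18) is invariant under $r\mapsto n-r$. Using this symmetry, the product formula of [13] can be written as

$$\log Z_0^-=\sum_{r\ge1,\ d>0,\ n}(-1)^{n-1}(2r-n)\,J(r,d,n)\,q^nQ^d .$$

The exponential in (10) removes the terms with $r<d/xh$, or $r\le d/xh$ for the upper sign. Summing over $\ell$ gives the two products.

Put $r_0=d/xh$. A nonzero term of $a(d,n)$ has $\Delta\ge-1$ and $r\ge\max(1,r_0)$. Hence $n+xd/2\ge0$.

Next we bound $\Delta$. If $n\le0$, every term has

$$\Delta\le\frac{d^2}{2h}+r_0n.\tag{20}$$

If $n>0$, note that the sum over all $r\in\mathbb Z$ is finite and vanishes under $r\mapsto n-r$. So $-a(d,n)$ is a sum over $r\le r_0$, where (20) holds again. In both cases the coefficients $|2r-n|$ add up to $O((d+|n|)^2)$.

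Now use $4\pi\sqrt{\Delta+1}\le\alpha(\Delta+1)+4\pi^2/\alpha$, with $\alpha=(1-\theta)g/r_0\le th$ and $0<\theta<1$. Together with (20) this gives

$$|a(d,n)\,q^nQ^d|\le C_t\,(d+|n|)^2\exp\Big[-\theta g\Big(n+\frac{xd}2\Big)-d\Big(\frac t2-\frac{4\pi^2}{(1-\theta)th}\Big)\Big].$$

Also $|q^nQ^d|\le e^{-td/2}<1$. For small $\theta$ the bound is summable when $t^2>8\pi^2/h$. Summing it over $d\ge xh=th/g$ gives the stated error. ∎

The quantity $\mathcal I$ is $4\pi^2$ times the classical central charge of a D4-brane on the fibre. This is the kind of correction anticipated in [6].

The uncorrected product diverges for every $0<|q|<1$ and $Q\neq0$. Its exponent at $d=jh$, $n=-j^2h/2$ is $-(4+j^2h)$, so its factors do not tend to $1$.

## 5 Conclusion

Near the K3 boundary of the Kähler cone, the microscopic OSV formula is exact once $Z_{top}$ is replaced by the corrected function (10). Theorem 1 proves this to all genera, for every polarisation, on a fixed fraction of the polar range. Given (18), the corrected function in fibre classes converges at arbitrarily weak coupling, although the uncorrected one does not.

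We have treated two Kähler moduli and polar charges. Passing to non-polar charges would require the modularity of the D4 partition function and control of the remaining polar terms, neither of which is proved here.

## References

1. I. Antoniadis, E. Gava, K. Narain, T. Taylor, Nucl. Phys. B413 (1994) 162; M. Bershadsky, S. Cecotti, H. Ooguri, C. Vafa, Commun. Math. Phys. 165 (1994) 311.
2. G. L. Cardoso, B. de Wit, T. Mohaupt, Phys. Lett. B451 (1999) 309.
3. H. Ooguri, A. Strominger, C. Vafa, *Black hole attractors and the topological string*, Phys. Rev. D70 (2004) 106007.
4. F. Omidi, *Study of the OSV conjecture for 4D N=2 extremal black holes in type IIB string theory*, arXiv:1109.0645.
5. N. Bobev, J. Boruch, L. Iliesiu, D. Maskalaniec, *Proving the OSV conjecture with the gravitational path integral*, arXiv:2610.12550.
6. F. Denef, G. Moore, *Split states, entropy enigmas, holes and halos*, arXiv:hep-th/0702146.
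7. Y. Toda, *Bogomolov–Gieseker type inequality and counting invariants*, arXiv:1112.3411.
8. S. Feyzbakhsh, *Explicit formulae for rank zero DT invariants and the OSV conjecture*, arXiv:2203.10617.
9. A. Bayer, E. Macrì, Y. Toda, J. Algebraic Geom. 23 (2014) 117.
10. N. Rekuski, *An asymptotic Γ-BMT inequality*, arXiv:2610.31399.
11. C. Doran, B. Pioline, T. Schimannek, *Enumerative geometry and modularity in two-modulus K3-fibered Calabi–Yau threefolds*, arXiv:2408.02994.
12. V. Bouchard, T. Creutzig, D.-E. Diaconescu, C. Doran, C. Quigley, A. Sheshmani, *Vertical D4-D2-D0 bound states on K3 fibrations and modularity*, arXiv:1601.04030.
13. A. Gholampour, A. Sheshmani, Y. Toda, *Stable pairs on nodal K3 fibrations*, arXiv:1308.4722.
14. A. Bayer, M. Lahoz, E. Macrì, H. Nuer, A. Perry, P. Stellari, *Stability conditions in families*, arXiv:1902.08184.
15. Z. Liu, T. Mao, *Tilt-stability on singular schemes and Bogomolov–Gieseker-type inequalities*, arXiv:2605.13808.
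16. A. Bayer, E. Macrì, *Projectivity and birational geometry of Bridgeland moduli spaces*, J. Amer. Math. Soc. 27 (2014) 707.
17. Y. Liu, *Stability conditions on product varieties*, J. Reine Angew. Math. 770 (2021) 135; H. Sun, *Stability conditions on fibred threefolds*, arXiv:2201.13251.
18. D. Joyce, Y. Song, *A theory of generalized Donaldson–Thomas invariants*, Mem. Amer. Math. Soc. 217 (2012).
19. Y. Toda, *Hall algebras in the derived category and higher-rank DT invariants*, Algebr. Geom. 7 (2020) 240.
20. E. Macrì, B. Schmidt, *Lectures on Bridgeland stability*, arXiv:1607.01262.
21. D. Maulik, N. Nekrasov, A. Okounkov, R. Pandharipande, Compos. Math. 142 (2006) 1263; J. Pardon, *Universally counting curves in Calabi–Yau threefolds*, arXiv:2308.02948.
22. T. Bridgeland, *Hall algebras and curve-counting invariants*, J. Amer. Math. Soc. 24 (2011) 969.
23. A. Gholampour, A. Sheshmani, *Donaldson–Thomas invariants of 2-dimensional sheaves inside threefolds and modular forms*, arXiv:1309.0050.
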